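\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\qed}{{$\diamond$ }}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{A theorem on optimal hook removal in partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $s,t$ be positive integers. Olsson \cite{Ol2} proved that the $s$-core of a $t$-core is a $t$-core when $s$ and $t$ are relatively prime, and Nath \cite{Na} removed this assumption. Fayers interpreted the result through alcove geometry \cite{Fa1} and showed that passing to the $s$-core never increases the $t$-weight of a partition \cite{Fa2}. The strongest result of this kind known to us is due to Bessenrodt, Gramain and Olsson \cite{BGO}. If $\cH(\lambda)$ is the multiset of hook lengths of a partition $\lambda$ and $\lambda_{(s)}$ is its $s$-core, then
$$\cH(\lambda_{(s)})\subseteq \cH(\lambda).$$
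A version for multipartitions is given in \cite{CGJ}. In these results the hooks removed all have the same length, and the conclusion counts hooks without comparing their rows and columns. In this note we remove both limitations.

For the standard facts on hooks, cores, quotients and $\beta$-sets we refer to \cite{JK}, Section 2.7 and to \cite{Ol1}. We say that $\mu$ is {\it contained} in $\lambda$ if $\mu_i\le\lambda_i$ for all $i$. Let $A$ be any set of positive integers. An {\it $A$-series} from $\lambda$ is a sequence of successive hook removals, possibly empty, which starts at $\lambda$ and uses only hooks with lengths in $A$. Given a function $v:A\to\mathbb{R}$, a series removing hooks of lengths $a_1,\dots,a_k$ has {\it value} $v(a_1)+\dots+v(a_k)$. It is {\it optimal} if no $A$-series from $\lambda$ has a larger value. Our main result is the following.

\medskip

\noindent{\bf Theorem 1:} {\it Let $\lambda$ be a partition, $A$ a set of positive integers and $v:A\to\mathbb{R}$ any function. Among the partitions in which the optimal $A$-series from $\lambda$ end, there is one, $\lambda_{(v)}$, which is contained in all the others. It satisfies
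$$\cH(\lambda_{(v)})\subseteq\cH(\lambda).$$
In particular, if $\lambda$ is a $t$-core then so is $\lambda_{(v)}$.}

\medskip

For $A=\{s\}$ and $v(s)\ge0$ we have $\lambda_{(v)}=\lambda_{(s)}$, and we recover the results above. As soon as two lengths are allowed, the outcome depends on the order of the removals, even if we continue until no further removal is possible. A bad order may create hook lengths which $\lambda$ did not have. The theorem provides many orders for which this does not happen. For instance, $v=1$ selects the longest series. We record two other cases. The {\it type} of a series is the vector $(m_a)_{a\in A}$, where $m_a$ is the number of $a$-hooks it removes.

\medskip

\noindent{\bf Corollary 2:} {\it (1) There is a partition $\lambda_{(A)}$, obtainable from $\lambda$ by an $A$-series, which is contained in every partition so obtainable. It has no hook with length in $A$, and $\cH(\lambda_{(A)})\subseteq\cH(\lambda)$.

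(2) Let $m$ be a vertex of the convex hull of the types of all $A$-series from $\lambda$. Then all series of type $m$ end in the same partition $\mu$, and $\cH(\mu)\subseteq\cH(\lambda)$.}

\medskip

\noindent{\bf Proof:} For (1) take $v=0$, so that every series is optimal. A hook of $\lambda_{(A)}$ with length in $A$ could be removed to give a smaller partition, so there is none. For (2) choose $v$ such that the optimal series are exactly those of type $m$. Their end partitions all have the same size as $\lambda_{(v)}$ and contain it. \qed

\medskip

We call $\lambda_{(A)}$ the {\it $A$-core} of $\lambda$. Thus {\it the $A$-core of a $t$-core is a $t$-core, for every set $A$.} It was observed in \cite{Ol2} that $(\lambda_{(s)})_{(t)}$ and $(\lambda_{(t)})_{(s)}$ may differ, so that neither is a canonical choice of $(s,t)$-core for $\lambda$. The $\{s,t\}$-core is symmetric in $s$ and $t$ and is contained in both.

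As an example, take the 3-core $\rho=(10,8,6,4,2)$ and $A=\{7,8\}$. The two iterated cores are $(1^2)$ and $(2^2,1^2)$, while $\rho_{(A)}=(1)$. So the $A$-core is not in general reached by iterating the usual core operations for the lengths in $A$. Another $A$-series from $\rho$ ends in $(3,2,1^2)$. This has no 7-hook or 8-hook left, but it is not a 3-core. The details are given after the proof of Theorem 1.

\medskip

The conclusion of Theorem 1 can be strengthened as well. If $I$ is a set of row numbers and $J$ a set of column numbers, let $\cH(\lambda;I,J)$ be the multiset of hook lengths of those nodes of $\lambda$ which lie in $I\times J$.

\medskip

\noindent{\bf Theorem 3:} {\it Suppose that $\lambda$ has $\ell$ rows and $m$ columns, and let $\mu=\lambda_{(v)}$. There are maps $I\mapsto I^*$ on the subsets of $\{1,\dots,\ell\}$ and $J\mapsto J^*$ on the subsets of $\{1,\dots,m\}$, both preserving cardinalities and inclusions, such that
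$$\cH(\mu;I^*,J^*)\subseteq\cH(\lambda;I,J)\quad\mbox{for all } I,J.$$}

\noindent{\bf Corollary 4:} {\it Let $\mu=\lambda_{(v)}$ and let $T$ be a set of positive integers.

(1) If the nodes of $\lambda$ with hook length in $T$ can be covered by $r$ rows and $c$ columns, then the same holds for $\mu$.

(2) If $\mu$ has hooks of lengths $h_1,\dots,h_k$ in $k$ different rows, then so has $\lambda$. The same holds for columns.

(3) For any $u:T\to\mathbb{R}$, the largest $u$-value of a $T$-series from $\mu$ is at most the largest $u$-value of a $T$-series from $\lambda$.}

\medskip

These statements appear to be new even for $\mu=\lambda_{(s)}$. In that case Olsson's theorem is (1) with $T=\{t\}$ and $r=c=0$, and Fayers' inequality is (3) with $T=\{t\}$ and $u=1$. Theorem 3 is not a formal consequence of the multiset inclusion. Indeed $(1^4)$ is contained in $(5,3,2,1)$ and $\cH((1^4))\subseteq\cH((5,3,2,1))$. But the even hook lengths occupy two rows of the former partition and only one row of the latter.

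\medskip

It is pointed out in \cite{Ol2} that the partitions met on the way from a $t$-core to its $s$-core need not be $t$-cores, and in \cite{BGO} that their hook lengths need not occur in the original partition. Our method shows that there are nevertheless canonical intermediate stages which behave well. For $i,j\ge0$ let $\lambda^{[i,j]}$ be the partition with the same $s$-core as $\lambda$ whose $s$-quotient is obtained by deleting the first $i$ rows and the first $j$ columns from each component of the $s$-quotient of $\lambda$. Thus $\lambda^{[0,0]}=\lambda$, and $\lambda^{[i,j]}=\lambda_{(s)}$ when $i$ or $j$ is large.

\medskip

\noindent{\bf Theorem 5:} {\it If $i\le i'$ and $j\le j'$, then $\cH(\lambda^{[i',j']})\subseteq\cH(\lambda^{[i,j]})$. In particular, if $\lambda$ is a $t$-core then so is every $\lambda^{[i,j]}$.}

\medskip

For bar partitions, i.e.\ partitions into distinct parts, the analogue of Olsson's theorem was proved in \cite{Ol2} and \cite{GN}, that of Fayers' inequality by Yates \cite{Ya}, and that of the multiset inclusion by Gramain and Olsson \cite{GO}. The literal analogue of Theorem 1, with bars removed in place of hooks, is {\it false}, as we show at the end of the note. There is however an analogue in terms of doubles. The {\it double} $D(\lambda)$ of a bar partition $\lambda=(a_1,\dots,a_k)$ is the partition with Frobenius symbol $(a_1,\dots,a_k\mid a_1-1,\dots,a_k-1)$. We write $\cB(\lambda)$ for the multiset of bar lengths of $\lambda$.

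\medskip

\noindent{\bf Theorem 6:} {\it Let $\lambda$ be a bar partition and let $v:A\to\mathbb{R}$ be any function. Then $D(\lambda)_{(v)}=D(\mu)$ for a bar partition $\mu$, and $\cB(\mu)\subseteq\cB(\lambda)$.

If $v=0$, then $\mu$ has no bar with length in $A$, and it is contained in every bar partition obtainable from $\lambda$ by removing such bars. If moreover $A=\{s\}$ with $s$ odd, then $\mu$ is the $\bar s$-core of $\lambda$.}

\bigskip

We now describe the tool used in the proofs. A {\it $\beta$-set} is a finite set $X$ of nonnegative integers. Its elements are {\it beads}, and the other nonnegative integers are {\it gaps}. If the beads are $x_1>\dots>x_n$, then $X$ represents the partition with parts $x_i-(n-i)$. The $\beta$-set
$$X^{+h}=\{0,1,\dots,h-1\}\cup\{x+h\mid x\in X\}$$
represents the same partition. An $h$-hook corresponds to a bead $x$ such that $x-h$ is a gap, and removing the hook replaces $x$ by $x-h$. Thus the number of $h$-hooks is $|X\setminus X^{+h}|$.

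The idea is to move all the beads at once. Fix a function $w$ from the nonnegative integers to $\mathbb{R}\cup\{-\infty\}$ with $w(0)=0$. A {\it move} on $X$ is an injective map $\psi$ from $X$ to the nonnegative integers such that $\psi(x)\le x$ and $w(x-\psi(x))\neq-\infty$ for all $x\in X$. Its {\it value} is $\sum_{x\in X}w(x-\psi(x))$. There are finitely many moves, and the identity is one of them. A move is {\it optimal} if its value is maximal. It is {\it best} if it is optimal and, subject to this, the sum of the elements of $\psi(X)$ is minimal.

Finding an optimal move is an assignment problem, and the next lemma is the usual alternating path argument. Parts (1) and (2) of the proposition after it are forms of known properties of assignments, going back to Gale \cite{Ga} and Shapley \cite{Sh}. The step from (2) to (4) is the observation of Crandall and Tartar \cite{CT} that a map preserving order and mass is nonexpansive. For the $s$-core the role of (4) is played by a direct count on pairs of runners in \cite{BGO}. We include full proofs.

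\medskip

\noindent{\bf Lemma 7:} {\it Let $X\subseteq Z$ be $\beta$-sets and let $\psi,\chi$ be optimal moves on $X,Z$ respectively. There is an injective map $y\mapsto y'$ from $\psi(X)\setminus\chi(Z)$ to $\chi(Z)\setminus\psi(X)$ such that, for each $y$, the sets
$$(\psi(X)\setminus\{y\})\cup\{y'\}\quad\mbox{and}\quad(\chi(Z)\setminus\{y'\})\cup\{y\}$$
are images of optimal moves on $X$ and $Z$ respectively.}

\medskip

\noindent{\bf Proof:} Since $X\subseteq Z$, we have an injective map $\sigma=\chi\psi^{-1}:\psi(X)\to\chi(Z)$. Start from $y_0=y$ and put $y_i=\sigma(y_{i-1})$ as long as $y_{i-1}\in\psi(X)$. As $y_0$ is not in the image of $\sigma$, the $y_i$ are distinct, and different choices of $y$ give disjoint sequences. The sequence ends at some $y_k\in\chi(Z)\setminus\psi(X)$, and we put $y'=y_k$.

Interchange the values of $\psi$ and $\chi$ at the beads $\psi^{-1}(y_0),\dots,\psi^{-1}(y_{k-1})$. This gives moves on $X$ and $Z$ with the stated images. The sum of the values of the two moves is unchanged, and neither value can increase. Hence both new moves are optimal. \qed

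\medskip

\noindent{\bf Proposition 8:} {\it All best moves on $X$ have the same image $\Phi(X)$. For all $\beta$-sets $X,Z$ and all $h\ge0$ the following hold.

(1) $|\Phi(X)|=|X|$, and the partition represented by $\Phi(X)$ is contained in the one represented by the image of any optimal move on $X$.

(2) If $X\subseteq Z$, then $\Phi(X)\subseteq\Phi(Z)$.

(3) $\Phi(X^{+h})=\Phi(X)^{+h}$.

(4) $|\Phi(X)\setminus\Phi(Z)^{+h}|\le|X\setminus Z^{+h}|$.}

\medskip

\noindent{\bf Proof:} In Lemma 7 we have $y<y'$ if $\psi$ is best, and $y'<y$ if $\chi$ is best. So if both are best, then $\psi(X)\setminus\chi(Z)$ is empty. Taking $X=Z$ shows that $\Phi$ is well defined, and the general case gives (2).

For (1) let $X=Z$, with $\psi$ best and $\chi$ optimal. The two images have $|X|$ elements each, so $y\mapsto y'$ is a bijection. Thus $\chi(X)$ arises from $\psi(X)$ by increasing some elements, and for each $i$ its $i$th largest element is at least that of $\psi(X)$.

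A move on $X^{+h}$ must fix $0,\dots,h-1$, and on the remaining beads it is a translate of a move on $X$. This is a bijection between the two sets of moves. It preserves values and changes the sum of the image by a constant, so (3) follows.

Finally let $W=X\cap Z^{+h}$. By (2) and (3), $\Phi(W)\subseteq\Phi(X)\cap\Phi(Z)^{+h}$. Therefore
$$|\Phi(X)\setminus\Phi(Z)^{+h}|\le|\Phi(X)|-|\Phi(W)|=|X|-|W|=|X\setminus Z^{+h}|.$$
This proves (4). \qed

\medskip

To connect moves with series, let $v:A\to\mathbb{R}$ be given. Define $w_v(d)$ as the maximum of $v(a_1)+\dots+v(a_k)$ over all ways of writing $d=a_1+\dots+a_k$ with $a_i\in A$. Here $w_v(0)=0$, and $w_v(d)=-\infty$ if there is no such way. Clearly $w_v(d+e)\ge w_v(d)+w_v(e)$.

\medskip

\noindent{\bf Lemma 9:} {\it Let $w=w_v$. Optimal $A$-series from $X$ and optimal moves on $X$ have the same value. The $\beta$-sets in which the optimal series end are exactly the images of the optimal moves.}

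\medskip

\noindent{\bf Proof:} Following each bead through a series from $X$ to $Y$ gives a move with image $Y$ whose value is at least that of the series. It therefore suffices to show that every move $\psi$ gives a series from $X$ to $\psi(X)$ of the same value. For this we prove the following claim. Suppose that each $x\in X$ carries a list of elements of $A$ with sum $x-\psi(x)$. Then there is a series from $X$ to $\psi(X)$ whose hook lengths are the entries of all these lists, in some order.

We use induction on the total number of entries. If there are none, then $\psi(X)=X$. Otherwise let $x$ be the smallest bead with a nonempty list and let $a$ be an entry of its list. Note that $x-a\ge\psi(x)\ge0$.

Suppose that $x-a$ is a bead. Its list is empty, so $\psi$ fixes it. Hence $\psi(x)\ne x-a$, and the list of $x$ has further entries. Transfer these further entries to $x-a$, and interchange the values of $\psi$ at $x$ and $x-a$. This changes neither $\psi(X)$ nor the total collection of entries, but the smallest bead with a nonempty list is now smaller.

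After finitely many such changes we may thus assume that $x-a$ is a gap. Remove the corresponding $a$-hook. The bead, now at $x-a$, keeps its destination $\psi(x)$ and the rest of its list, and the induction hypothesis applies. \qed

\medskip

\noindent{\bf Proof of Theorem 1:} Let $X$ be a $\beta$-set for $\lambda$ and take $w=w_v$. By Lemma 9 and Proposition 8(1), the partition represented by $\Phi(X)$ is the end of an optimal series and is contained in the end of every optimal series. This is $\lambda_{(v)}$. By Proposition 8(4) with $Z=X$, for each $h$ it has at most as many $h$-hooks as $\lambda$. \qed

\medskip

We illustrate this with $\rho=(10,8,6,4,2)$ and $A=\{7,8\}$. Here $X=\{2,5,8,11,14\}$. The beads 2 and 5 cannot move. The bead 8 may go to 1 or 0, the bead 11 to 4 or 3, and the bead 14 to 7, 6 or 0. The convex hull of the types $(m_7,m_8)$ has the vertices $(0,0)$, $(4,0)$, $(3,1)$ and $(0,3)$.

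\begin{center}
\begin{tabular}{c c c c c}
Images of $8,11,14$ & Type & End partition & 3-core? & \\
\hline
\hline
$1,\,4,\,0$ & $(4,0)$ & $(1^2)$ & yes & $\rho_{(7)}$\\
$1,\,3,\,0$ & $(3,1)$ & $(1)$ & yes & $\rho_{(A)}$\\
$0,\,3,\,6$ & $(0,3)$ & $(2^2,1^2)$ & yes & $\rho_{(8)}$\\
\hline
$0,\,3,\,7$ & $(1,2)$ & $(3,2,1^2)$ & no & \\
\end{tabular}
\end{center}

None of the four end partitions has a 7-hook or an 8-hook. The last type is not a vertex, so the hypothesis in Corollary 2(2) cannot be dropped.

\medskip

So far we have used Proposition 8(4) only with $Z=X$. The general case locates the hooks.

\medskip

\noindent{\bf Proof of Theorem 3:} Let $X$ be the $\beta$-set for $\lambda$ with $\ell$ beads, so that $X\subseteq U=\{0,1,\dots,\ell+m-1\}$. For any $\ell$-element subset $Y$ of $U$, label the rows $1,\dots,\ell$ by the elements of $Y$ in decreasing order, and the columns $1,\dots,m$ by the elements of $U\setminus Y$ in increasing order. The partition represented by $Y$ has a node in the row labelled $x$ and the column labelled $y$ exactly when $x>y$, and its hook length is then $x-y$. Consequently, if $P\subseteq Y\subseteq Q\subseteq U$, the number of $h$-hooks with row label in $P$ and column label in $U\setminus Q$ is $|P\setminus Q^{+h}|$.

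We use this labelling with $Y=X$ for $\lambda$ and with $Y=\Phi(X)$ for $\mu$, where $w=w_v$. Given $I$ and $J$, let $P$ be the set of labels of the rows $I$ of $\lambda$, and let $U\setminus Q$ be the set of labels of its columns $J$. Then $P\subseteq X\subseteq Q\subseteq U$. Since $\Phi(U)=U$, Proposition 8(2) gives
$$\Phi(P)\subseteq\Phi(X)\subseteq\Phi(Q)\subseteq U.$$
Let $I^*$ be the set of rows labelled for $\mu$ by $\Phi(P)$, and $J^*$ the set of columns labelled by $U\setminus\Phi(Q)$. By Proposition 8(1) and (2), the maps $I\mapsto I^*$ and $J\mapsto J^*$ preserve cardinalities and inclusions. The multiplicity of $h$ in $\cH(\mu;I^*,J^*)$ is $|\Phi(P)\setminus\Phi(Q)^{+h}|$. By Proposition 8(4) this is at most $|P\setminus Q^{+h}|$, its multiplicity in $\cH(\lambda;I,J)$. \qed

\medskip

\noindent{\bf Proof of Corollary 4:} (1) Apply Theorem 3 to the complements of the given sets of rows and columns.

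(2) For $K\subseteq\{1,\dots,k\}$, at least $|K|$ rows of $\mu$ contain a hook with length in $\{h_i\mid i\in K\}$. By (1) with $c=0$ the same is true of $\lambda$. Now apply Hall's marriage theorem. Columns are treated in the same way.

(3) Let $w=w_u$. Call a set of nodes a {\it placement} if no two of them share a row or a column, and give it the value $\sum w(h)$, summed over their hook lengths. We first show that, for any partition with $\beta$-set $X$, the largest value of a placement is the largest value of a move. A placement of finite value pairs distinct beads with distinct gaps, so it defines a move of the same value. Conversely, the beads not fixed by a move $\psi$ fall into disjoint chains $x>\psi(x)>\psi^2(x)>\dots>y$, each starting at a bead $x\notin\psi(X)$ and ending at a gap $y$. The pairs $(x,y)$ form a placement. Its value is at least that of $\psi$, because $w(d+e)\ge w(d)+w(e)$.

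By Lemma 9 it remains to compare placements in $\mu$ and $\lambda$. Egerv\'ary's theorem (\cite{Sc}, Chapter 17) says that the maximum weight of a matching in a finite bipartite graph is the least possible sum of nonnegative numbers on the vertices such that the numbers at the two ends of each edge add up to at least its weight. Choose such minimizing numbers for the rows and columns of $\lambda$, the edges being the nodes with finite $w(h)$. List them as $\alpha_1\le\dots\le\alpha_\ell$ and $\gamma_1\le\dots\le\gamma_m$. Let $I_p$ consist of the rows carrying $\alpha_1,\dots,\alpha_p$, and $J_q$ of the columns carrying $\gamma_1,\dots,\gamma_q$.

For $\mu$, assign $\alpha_p$ to the single row in $I_p^*\setminus I_{p-1}^*$ and $\gamma_q$ to the single column in $J_q^*\setminus J_{q-1}^*$. If $\mu$ has an $h$-hook where these meet, then $\lambda$ has an $h$-hook in $I_p\times J_q$ by Theorem 3, so $w(h)\le\alpha_p+\gamma_q$. Hence every placement in $\mu$ has value at most $\sum\alpha_p+\sum\gamma_q$, which is the largest value of a placement in $\lambda$. \qed

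\medskip

\noindent{\bf Proof of Theorem 5:} Take $w(0)=w(s)=0$ and $w(d)=-\infty$ otherwise. Then every move is optimal, and on the $s$-abacus a move shifts each bead at most one step along its runner. The beads preceding the first gap on a runner cannot move, and all the others can move simultaneously. So $\Phi$ moves precisely the latter. This preserves the $s$-core and decreases by 1 every nonzero part of every component of the $s$-quotient. Thus $\Phi$ takes $\lambda^{[i,j]}$ to $\lambda^{[i,j+1]}$, and Proposition 8(4) gives $\cH(\lambda^{[i,j+1]})\subseteq\cH(\lambda^{[i,j]})$.

Conjugating a partition preserves its hook lengths, conjugates its $s$-core, and conjugates and permutes the components of its $s$-quotient. Hence also $\cH(\lambda^{[i+1,j]})\subseteq\cH(\lambda^{[i,j]})$. \qed

\bigskip

It remains to treat bar partitions, which we identify with their sets of parts. A bar of length $h$ in $\lambda$ is of one of two kinds. It may be a part $x$ together with a number $y=x-h\ge0$ which is not a part; removing the bar replaces $x$ by $y$, or deletes $x$ if $y=0$. Or it may be an unordered pair of distinct parts with sum $h$; removing the bar deletes both. Bar lengths were also studied through hooks of doubles in \cite{GO}.

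\medskip

\noindent{\bf Proof of Theorem 6:} Fix $N\ge1$ at least as large as all parts of $\lambda$, and let $U=\{0,\dots,2N\}$. Put
$$X^-(\lambda)=\{N+x\mid x\in\lambda\}\cup\{N-y\mid 1\le y\le N,\ y\notin\lambda\}$$
and $X^+(\lambda)=X^-(\lambda)\cup\{N\}$. Then $X^-(\lambda)$ is a $\beta$-set for $D(\lambda)$.

For $Y\subseteq U$ let $Y^\vee=\{2N-y\mid y\in U\setminus Y\}$. This represents the partition conjugate to that of $Y$, and $X^-(\lambda)^\vee=X^+(\lambda)$. Take $w=w_v$. The definition of $\lambda_{(v)}$ is invariant under conjugation, so $\Phi(Y^\vee)$ and $\Phi(Y)^\vee$ represent the same partition. They have the same cardinality and are therefore equal.

Let $Y^\pm=\Phi(X^\pm(\lambda))$. Then $\vee$ interchanges $Y^+$ and $Y^-$, and by Proposition 8 we have $Y^+=Y^-\cup\{y\}$ for a single $y\notin Y^-$. Applying $\vee$ gives $y=2N-y$, so $y=N$. For $1\le x\le N$ it follows that $N+x\in Y^-$ if and only if $N-x\notin Y^-$. Thus $Y^\pm=X^\pm(\mu)$ for the bar partition $\mu=\{x\ge1\mid N+x\in Y^-\}$, and $D(\lambda)_{(v)}=D(\mu)$.

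Let $b_h(\lambda)$ be the number of bars of length $h$. Put $\varepsilon_h(\lambda)=1$ if $h/2$ is a part of $\lambda$, and $\varepsilon_h(\lambda)=0$ otherwise. We count the pairs $(p,q)$ with $p\in X^+(\lambda)$, $q\in U\setminus X^-(\lambda)$ and $p-q=h$. A bar $(x,y)$ of the first kind gives the two pairs $(N+x,N+y)$ and $(N-y,N-x)$. A bar $\{x,x'\}$ of the second kind gives $(N+x,N-x')$ and $(N+x',N-x)$. The only other possible pair is $(N+x,N-x)$, where $x=h/2$ is a part. So
$$|X^+(\lambda)\setminus X^-(\lambda)^{+h}|=2b_h(\lambda)+\varepsilon_h(\lambda).\eqno(*)$$
Proposition 8(4) now gives $2b_h(\mu)\le 2b_h(\lambda)+1$, whence $b_h(\mu)\le b_h(\lambda)$.

The two pairs belonging to a bar of length $h$, taken in the order listed, describe two successive removals of $h$-hooks from the double. Their result is the double of the partition obtained by removing the bar. Now let $v=0$. Since $D(\mu)$ has no hook with length in $A$, the partition $\mu$ has no bar with length in $A$. If $\nu$ is obtained from $\lambda$ by removing such bars, then $D(\nu)$ is the end of an $A$-series from $D(\lambda)$. So $D(\mu)$ is contained in $D(\nu)$, and comparing Frobenius symbols shows that $\mu$ is contained in $\nu$.

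Finally, let $A=\{s\}$ with $s$ odd, and let $\nu$ be the $\bar s$-core of $\lambda$. By $(*)$ applied to $\nu$, the partition $D(\nu)$ has no $s$-hook. It is therefore the $s$-core of $D(\lambda)$, and $\mu=\nu$. \qed

\medskip

The following example shows why we pass to doubles. Let $A=\{25,41\}$ and consider the $\bar7$-core
$$\lambda=(61,54,47,40,33,26,19,12,5).$$
The positive integers below 100 which are sums of elements of $A$ are
$$25,\ 41,\ 50,\ 66,\ 75,\ 82,\ 91.$$
Under removal of bars with lengths in $A$, a part $x$ can disappear only if $x$, or $x+x'$ for another part $x'$, is a sum of elements of $A$. This fails for $x=33$. So that part always survives, either as 33 or as 8.

The other parts form four pairs with sum 66. Each pair can be removed by first decreasing its larger part by 25 and then removing a bar of length 41. Hence $(8)$ is obtainable from $\lambda$ and is contained in every bar partition obtainable from $\lambda$. But $(8)$ is not a $\bar7$-core. In the double, on the other hand, all nine beads $N+x$ may be moved to $N+x-66$. So Theorem 6 with $v=0$ gives the empty partition, which is a $\bar7$-core.

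\end{document}
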